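\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\begin{document}
\title[Differential equations for elliptic genera]{Modular differential equations\\ for elliptic genera of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the least degree of a modular differential equation in the heat
operator satisfied by a generic weak Jacobi form of weight $0$ and index $d/2$ is
$\frac{1+\sqrt2}{2}d+O(\sqrt d)$. These forms include the elliptic genera of
Calabi--Yau manifolds of dimension $d$, whose equations were found by Adler and
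Gritsenko for $d\le6$. We also show that the least order of a monic equation grows
linearly, and that it obeys the same asymptotic formula when $d\equiv0$ or $3$
modulo $12$. The proof reduces the problem to Lagrange interpolation by a
degeneration of the Fourier expansion.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

T.~Kawai, Y.~Yamada and S.-K.~Yang \cite{KYY} observed that the elliptic genus of a
Calabi--Yau manifold of complex dimension $d$ is a weak Jacobi form of weight $0$
and index $d/2$; see also V.~Gritsenko \cite{Gr}. D.~Adler and Gritsenko \cite{AG1}
took up the problem of finding the differential equations that these forms satisfy
with respect to the heat operator.

We fix $d\ge2$ and write $q=e^{2\pi i\tau}$, $\zeta=e^{2\pi iz}$. Let $M_k$ be the
space of holomorphic modular forms of weight $k$ on $SL_2(\mathbb Z)$, and let $J_k$
be the space of weak Jacobi forms of weight $k$ and index $d/2$. As usual $E_k$ is
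the Eisenstein series with constant term $1$, and $\Delta=q+\cdots$ is the cusp form
of weight $12$. Define
\begin{equation}\label{eq:heat}
D:=q\frac{\partial}{\partial q}-\frac1{2d}\Big(\zeta\frac{\partial}{\partial\zeta}\Big)^2,
\qquad \cH_k:=D-\frac{2k-1}{24}E_2 .
\end{equation}
Then $\cH_k$ maps $J_k$ to $J_{k+2}$ \cite[Section 2.2]{AG1}. On $J_k$ we put
$\cH^{[n]}:=\cH_{k+2n-2}\cdots\cH_{k+2}\cH_k$. A \emph{modular differential equation
of degree $n$} for $\varphi\in J_0$ is a relation
\begin{equation}\label{eq:mde}
\Big(\sum_{j=0}^n f_j\,\cH^{[n-j]}\Big)\varphi=0,\qquad f_j\in M_{2j},
\end{equation}
in which some $f_j$ is nonzero. It is \emph{monic} if $f_0=1$, and then its degree
is also its order.

A property is said to hold for the \emph{generic} form if it holds on a nonempty
Zariski open subset of $J_0$. Let $N(d)$ be the least $n$ such that the generic form
satisfies an equation of degree $n$. Let $N^*(d)$ be the corresponding number for
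monic equations. The existence of an equation of either kind is a condition on the
ranks of matrices that depend linearly on $\varphi$. So the generic form satisfies no
equation of degree less than $N(d)$, and no monic equation of order less than
$N^*(d)$.

\begin{theorem}[Adler and Gritsenko \cite{AG1}, \cite{AG2}]\label{thm:AG}
For $d=2$, $3$, $4$, $5$, $6$ the generic form in $J_0$ satisfies a monic equation of
order $3$, $1$, $5$, $3$, $7$ respectively.
\end{theorem}

In \cite{AG2} they also describe the special forms with $d=6$ that satisfy shorter
equations, and in \cite{AG3} they lower the order in several cases by allowing
meromorphic coefficients. Earlier, M.~R.~Gaberdiel and C.~A.~Keller \cite{GK} had
obtained equations for elliptic genera, within a larger family of operators, by
comparing dimensions. Such a comparison bounds the degree only from above. Lower
bounds for monic equations of the modular forms $E_4^aE_6^b$ were given by
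F.~Yamashita \cite{Ya}. For Jacobi forms of arbitrary index, the only lower bound we
know of is the one imposed by the $q^0$-term, and it is about $d/2$.

We determine $N(d)$ asymptotically.

\begin{theorem}\label{thm:main}
We have
\begin{equation}\label{eq:main}
N(d)=\frac{1+\sqrt2}{2}\,d+O(\sqrt d\,).
\end{equation}
The error term is $O(1)$ if $d$ is a prime or twice a prime.
\end{theorem}

To state the result for monic equations, let
\begin{equation}\label{eq:mu}
\mu:=\begin{cases}d/2&\text{if $d$ is even},\\ (d-3)/2&\text{if $d$ is odd},\end{cases}
\end{equation}
and for $\mu\ge2$ write
\begin{equation}\label{eq:srho}
\mu=6s+\rho,\qquad \rho\in\{0,2,3,4,5,7\}.
\end{equation}

\begin{theorem}\label{thm:monic}
We have
\begin{equation}\label{eq:monic}
N(d)\le N^*(d)\le\frac{1+\sqrt2+\rho}{2}\,d+O(\sqrt d\,).
\end{equation}
In particular, $N^*(d)=\frac{1+\sqrt2}{2}d+O(\sqrt d\,)$ when $d\equiv0$ or
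$3\pmod{12}$.
\end{theorem}

Thus the order $d+1$, which occurs in Theorem \ref{thm:AG} for $d=2$, $4$, $6$, is too
small in every large dimension. We shall see that it is too small for $d=34$. In the
other residue classes modulo $12$ our two bounds for $N^*(d)$ differ by a constant
factor, and we have not been able to close this gap.

The generic behavior does occur among elliptic genera.

\begin{corollary}\label{cor:CY}
For each $d\ge2$ there is a compact K\"ahler manifold of dimension $d$ with trivial
canonical bundle, not necessarily connected, whose elliptic genus satisfies no
modular differential equation of degree less than $N(d)$.
\end{corollary}

Section \ref{sec:indicial} sets up the indicial polynomial of an operator and gives
the upper bound in Theorem \ref{thm:main}. Section \ref{sec:criterion} contains a
criterion for the existence of a monic equation. In Section \ref{sec:degree} we bound
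the rank of the map $L\mapsto L\varphi$ from below and deduce the results above.

\section{Modular differential operators through their indicial polynomials}
\label{sec:indicial}

Let $\varphi_{-2,1}$, $\varphi_{0,1}$ and $\varphi_{0,3/2}$ be the standard weak Jacobi
forms of the indicated weight and index. Their $q^0$-terms are
$$
\zeta-2+\zeta^{-1},\qquad \zeta+10+\zeta^{-1},\qquad \zeta^{1/2}+\zeta^{-1/2}.
$$
Put $\chi=1$ if $d$ is even and $\chi=\varphi_{0,3/2}$ if $d$ is odd. By
\cite[Theorem 9.3]{EZ} and \cite{Gr} (see also \cite[Section 1.2]{AG1}), the sum of
the $J_k$ over even $k$ is a free module over $\mathbb C[E_4,E_6]$ with basis
\begin{equation}\label{eq:basis}
\chi\,\varphi_{-2,1}^{\,c}\,\varphi_{0,1}^{\,\mu-c}\in J_{-2c},\qquad 0\le c\le\mu .
\end{equation}
The difference $\dim M_{2j}-\dim M_{2j-12}$ is $1$ if $j\ge0$ and $j\ne1$, and is $0$
otherwise. Hence for every integer $n$,
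\begin{equation}\label{eq:dimdiff}
\dim J_{2n}-\dim J_{2n-12}=\#\{\,j: n\le j\le n+\mu,\ j\ge0,\ j\ne1\,\}.
\end{equation}

For $0\le t\le\mu$ we define
\begin{equation}\label{eq:xt}
r_t:=\begin{cases}\mu-t&\text{if $d$ is even},\\ \mu-t+\frac12&\text{if $d$ is odd},\end{cases}
\qquad x_t:=-\frac{r_t^2}{2d}.
\end{equation}
The $x_t$ are distinct, and for any polynomial $p$ we have
\begin{equation}\label{eq:diag}
p(D)\,q^j\zeta^{r_t}=p(j+x_t)\,q^j\zeta^{r_t}.
\end{equation}
This diagonal action underlies the method of $q^0$-cancellation in \cite{AG1}.
S.~H.~Chan, A.~Dixit and F.~G.~Garvan \cite[Section 4.1]{CDG} use it in the same way
to apply polynomials in a heat operator to Appell functions.

Let $\cA_n$ be the space of operators $L=\sum_{j=0}^nf_j\cH^{[n-j]}$ with
$f_j\in M_{2j}$, where we identify $L$ with its list of coefficients. We set
$\cA_n=0$ for $n<0$. The operators act on $J_k$, with $k=0$ unless we say otherwise.
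The \emph{indicial polynomial} of $L$ is
\begin{equation}\label{eq:ind}
p_L(X):=\sum_{j=0}^nf_j(i\infty)\prod_{c=0}^{n-j-1}\Big(X-\frac{2k+4c-1}{24}\Big).
\end{equation}
Let $\cP_n:=\{p_L:L\in\cA_n\}$.

\begin{lemma}\label{lem:ind}
For every $k$ and every $n\ge0$ the following hold.
\begin{enumerate}
\item[(i)] The elements of $\cP_n$ have degree at most $n$. They include a monic
polynomial of degree $n$ and all polynomials of degree at most $n-2$. Also
$\dim\cP_n=\max(n,1)$.
\item[(ii)] The kernel of $L\mapsto p_L$ is $\Delta\cA_{n-6}$, and the coefficient of
$X^n$ in $p_L$ is $f_0$.
\item[(iii)] If $\psi\in J_k$ is $O(q^j)$, then so is $L\psi$. The coefficient of
$q^j\zeta^{r_t}$ in $L\psi$ is $p_L(j+x_t)$ times that in $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The product in \eqref{eq:ind} is monic of degree $n-j$. The number $f_j(i\infty)$ is
arbitrary for $j\ne1$, while $f_1=0$. Moreover $f_j(i\infty)=0$ exactly when $\Delta$
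divides $f_j$. This gives (i) and (ii). Part (iii) follows from \eqref{eq:heat} and
\eqref{eq:diag}, since $E_2=1+O(q)$.
\end{proof}

The upper bound in Theorem \ref{thm:main} is a count of dimensions, as in \cite{AG1}
and \cite{GK}. It applies to every form.

\begin{lemma}\label{lem:count}
If $\mu\ge3$ and $n\ge(1+\sqrt2)\mu$, then every $\varphi\in J_0$ satisfies an equation
of degree $n$.
\end{lemma}

\begin{proof}
Put $\sigma(n):=\dim\cA_n=\sum_{j\le n}\dim M_{2j}$. This is the number of partitions
of $n$ into parts at most $3$, which is the integer nearest to $(n+3)^2/12$. It
differs from $(n+3)^2/12$ by at most $\frac13$. By \eqref{eq:basis},
\begin{equation}\label{eq:count}
\dim\cA_n-\dim J_{2n}=\sigma(n)+\sigma(n-1)-\sigma(n+\mu).
\end{equation}
Twelve times this number is at least
$$
(n+2-\mu)^2-2\mu^2-2\mu-12\ \ge\ (4\sqrt2-2)\mu-8\ >\ 0 .
$$
So the map $\cA_n\to J_{2n}$, $L\mapsto L\varphi$, has a nonzero kernel.
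\end{proof}

\section{A criterion for monic equations}\label{sec:criterion}

The equation given by Lemma \ref{lem:count} may have $f_0=0$. We now show that a
monic equation exists as soon as $\cA_n\varphi$ has small codimension in $J_{2n}$.

\begin{lemma}\label{lem:monic}
Suppose that the coefficient of $q^0\zeta^{r_t}$ in $\varphi\in J_0$ is nonzero for
$0\le t\le\mu$. Let $c_n:=\dim J_{2n}-\dim\cA_n\varphi$, and let $n_1\ge\mu$. Then
$\varphi$ satisfies a monic equation of order at most $n_1+6c_{n_1}+6$.
\end{lemma}

\begin{proof}
Let $K_n:=\{L\in\cA_n:L\varphi=0\}$. For $n\ge\mu+6$ put
$$
W_n:=\{p_L:L\in K_n\},\qquad
\cP_n^0:=\{p\in\cP_n: p(x_0)=\dots=p(x_\mu)=0\}.
$$
By Lemma \ref{lem:ind}(iii) we have $W_n\subseteq\cP_n^0$. By Lemma \ref{lem:ind}(i),
$\cP_n$ contains all polynomials of degree at most $\mu$. So $\cP_n^0$ has dimension
$n-\mu-1$ and contains a monic polynomial of degree $n$. By Lemma \ref{lem:ind}(ii),
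$$
\dim\cA_n-\dim\cA_{n-6}=n,\qquad \dim K_n-\dim K_{n-6}=\dim W_n .
$$
Together with \eqref{eq:dimdiff} this gives
\begin{equation}\label{eq:drop}
c_{n-6}-c_n=n-(\mu+1)-\dim W_n=\dim\cP_n^0-\dim W_n\ge0 .
\end{equation}
The $c_n$ are nonnegative integers. Hence \eqref{eq:drop} vanishes for some
$n=n_1+6h$ with $1\le h\le c_{n_1}+1$. For this $n$ we have $W_n=\cP_n^0$, so that
some $L\in K_n$ has $f_0=1$.
\end{proof}

\section{The degree of the generic equation}\label{sec:degree}

Throughout this section $s$ and $\rho$ are given by \eqref{eq:srho}, and $s\ge1$.
We write $x_+=\max(x,0)$.

\subsection{The idea}\label{subsec:idea}
Write $L=\sum_i\Delta^iL_i$ with $L_i\in\cA_{n-6i}$. The coefficient of
$q^l\zeta^{r_t}$ in $L\varphi$ receives a contribution from each $L_i$ and each term
$q^j\zeta^{r_t}$ of $\varphi$ with $i+j\le l$. We give the $L_i$ and the terms of
$\varphi$ widely different sizes, so that a single pair with $i+j=l$ dominates. By
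Lemma \ref{lem:ind}(iii), the vanishing of this coefficient then becomes the condition
$$
p_{L_i}(j+x_t)=0 .
$$
The equation $L\varphi=0$ thus breaks up into interpolation problems, one for each
$i$. It remains to arrange that the $i$-th problem receives about $n-6i$ distinct
nodes.

Bounding a generic rank by means of a degeneration is a familiar device in
interpolation theory; see A.~Hirschowitz \cite{Hi} and J.~Draisma \cite{Dr}. The
difficulty here is that modularity allows us to prescribe only about $\mu-6j$ of the
coefficients of $q^j$ in $\varphi$.

\subsection{The forms $\psi_{u,j}$}\label{subsec:psi}

\begin{lemma}\label{lem:psi}
If $j\ge0$ and $6j+2\le u\le\mu$, then there is a form $\psi_{u,j}=O(q^j)$ in $J_0$ in
which the coefficient of $q^j\zeta^{r_t}$ is nonzero for $t\le u$ and zero for $t>u$.
There is also a form $\psi_{*,s}=O(q^s)$ in $J_0$ in which the coefficient of
$q^s\zeta^{r_t}$ is nonzero for all $0\le t\le\mu$.
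\end{lemma}

\begin{proof}
Let $\Phi:=\chi\varphi_{-2,1}^{\,\mu}\in J_{-2\mu}$. The coefficient of
$q^0\zeta^{r_t}$ in $\Phi$ is
$$
(-1)^t\binom{2\mu}{t}\qquad\text{or}\qquad
(-1)^t\left(\binom{2\mu}{t}-\binom{2\mu}{t-1}\right),
$$
according as $d$ is even or odd. It is nonzero for $0\le t\le\mu$. The polynomial
$\prod_{t>u}(X-x_t)$ has degree $\mu-u\le\mu-6j-2$. By Lemma \ref{lem:ind} with
$k=-2\mu$, it is the indicial polynomial of some $L\in\cA_{\mu-6j}$, and we take
$\psi_{u,j}=\Delta^jL\Phi$. Since $\rho\ne1$, there is a monomial $f$ in $E_4$, $E_6$
of weight $2\rho$. We take $\psi_{*,s}=\Delta^sf\Phi$.
\end{proof}

\subsection{The degeneration}\label{subsec:limit}
By a \emph{pattern} we mean a choice, for each $0\le t\le\mu$, of an integer $b_t\ge0$
and a set $V_t\subseteq\{0,1,\dots,s-1\}$ containing $0$, such that
\begin{enumerate}
\item[(P1)] $b_0=b_1=b_2\ge b_3\ge\dots\ge b_\mu$ and $b_2>0$;
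\item[(P2)] $V_t=\{0\}$ whenever $b_t>0$;
\item[(P3)] $6j+2\le t$ for all $t\ge2$ and $j\in V_t$.
\end{enumerate}
Given a pattern, we define for integers $l\ge0$ and $i\ge0$
\begin{align}
j_t(l)&:=\begin{cases}s&\text{if $l\ge s+b_t$},\\
\max\{j\in V_t:j\le l\}&\text{if $l<s+b_t$},\end{cases}\label{eq:jt}\\
Z_i&:=\{\,j_t(l)+x_t:\ 0\le t\le\mu,\ l\ge0,\ l-j_t(l)=i\,\}.\label{eq:Zi}
\end{align}
Explicitly, the index $t$ supplies the following elements.
\begin{enumerate}
\item[(Z1)] If $b_t>0$, it supplies $x_t$ to $Z_i$ for $i<b_t+s$, and $s+x_t$ to $Z_i$
for $i\ge b_t$.
\item[(Z2)] If $b_t=0$, it supplies $s+x_t$ to every $Z_i$. If $j<j'$ are consecutive
elements of $V_t\cup\{s\}$, it also supplies $j+x_t$ to $Z_i$ for $i<j'-j$.
\end{enumerate}
We call the differences $j'-j$ in (Z2) the \emph{gaps} of $t$.

\begin{theorem}\label{thm:rank}
Fix a pattern and $n\ge0$. Let $R_i$ be the rank of the evaluation map
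$\cP_{n-6i}\to\mathbb C^{Z_i}$. Then the generic $\varphi\in J_0$ satisfies
\begin{equation}\label{eq:rank}
\dim\cA_n\varphi\ \ge\sum_{0\le i\le n/6}R_i .
\end{equation}
\end{theorem}

\begin{proof}
The condition \eqref{eq:rank} is Zariski open, so one form $\varphi$ will suffice.
Let $S$ consist of the pairs $(u,j)$ with $2\le u\le\mu$ and $j\in V_u$, together with
the pair $(*,s)$. By (P3) and Lemma \ref{lem:psi}, $\psi_{u,j}$ is defined for each
$(u,j)\in S$. Put $v_*:=0$ and
$$
v_u:=\begin{cases}-s(s+b_u)+\dfrac{u}{\mu+1}&\text{if $b_u>0$},\\[6pt]
(s^2+1)u&\text{if $b_u=0$}.\end{cases}
$$
By (P1) we have $v_2<v_3<\dots<v_\mu$.

Fix $t$ and $l$. Call $(u,j)\in S$ \emph{active} if $j\le l$ and either $u=*$ or
$u\ge t$. We claim that $v_u-lj$ attains its minimum over the active pairs exactly
once, and that $j=j_t(l)$ at the minimum.

The indices $t=0$, $1$, $2$ have the same active pairs and the same function $j_t$,
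so we may assume $t\ge2$. If $(u,j)\in S$ and $b_u=0$, then $v_u>s^2$ and $j<s$. Hence
\begin{equation}\label{eq:low}
v_u-lj>0\quad\text{if $l<s$},\qquad v_u-lj>-ls\quad\text{if $l\ge s$}.
\end{equation}
The pair $(*,s)$ is active exactly when $l\ge s$, and its value is $-ls$.

Suppose first that $b_t>0$. The active pairs with $b_u>0$ have $j=0$, and among them
the least value is $v_t<0$, taken only at $(t,0)$. By \eqref{eq:low}, only $(t,0)$ and
$(*,s)$ can give the minimum. We have $v_t<-ls$ for $l<s+b_t$, and $v_t>-ls$ for
$l\ge s+b_t$, as required.

Suppose next that $b_t=0$, so that $b_u=0$ for all $u\ge t$. If $l\ge s$, then
\eqref{eq:low} shows that $(*,s)$ alone gives the minimum. If $l<s$, the pairs with
$u>t$ have value greater than $v_t$. The pairs with $u=t$ have value $v_t-lj$, which
is least only for the largest active $j$. This proves the claim.

For $0\le i\le n/6$ choose a complement $C_i$ of $\Delta\cA_{n-6i-6}$ in $\cA_{n-6i}$.
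By Lemma \ref{lem:ind}(ii), the map $L_i\mapsto p_{L_i}$ is an isomorphism from $C_i$
to $\cP_{n-6i}$. Let $\Lambda$ be a large constant. For $\eps>0$ and $L_i\in C_i$ we set
$$
\varphi_\eps:=\sum_{(u,j)\in S}\eps^{\,v_u-j^2/2-\Lambda j}\,\psi_{u,j},\qquad
L_\eps:=\sum_{0\le i\le n/6}\eps^{\,i^2/2-\Lambda i}\,\Delta^iL_i .
$$
Consider the finitely many $(t,l)$ with $l-j_t(l)\le n/6$. The coefficient of
$q^l\zeta^{r_t}$ in $L_\eps\varphi_\eps$ is
\begin{equation}\label{eq:coef}
\sum_i\sum_{(u,j)\in S}\eps^{\,v_u+(i^2-j^2)/2-\Lambda(i+j)}\;
[q^l\zeta^{r_t}]\,\Delta^iL_i\psi_{u,j}.
\end{equation}
The terms with $i+j>l$ vanish. If $i+j=l$, then the exponent of $\eps$ is
$$
\tfrac12l^2-\Lambda l+(v_u-lj).
$$
In this case, by Lemmas \ref{lem:ind}(iii) and \ref{lem:psi}, the last factor in
\eqref{eq:coef} is a constant times $p_{L_i}(j+x_t)$, and the constant is nonzero
exactly when $(u,j)$ is active. We fix $\Lambda$ so large that, for each $(t,l)$ under
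consideration, every exponent with $i+j<l$ exceeds every exponent with $i+j=l$.

Now divide \eqref{eq:coef} by the power of $\eps$ belonging to the minimizing pair,
and let $\eps\to0$. By the claim, the limit is a nonzero constant times
$$
p_{L_i}\big(j_t(l)+x_t\big),\qquad i=l-j_t(l).
$$
These limiting linear forms on $\bigoplus_iC_i$ have total rank $\sum_iR_i$. Rank is
lower semicontinuous, so $\varphi_\eps$ satisfies \eqref{eq:rank} for small $\eps$.
\end{proof}

\subsection{The coincidences among the nodes}\label{subsec:w}
Two of the numbers $j+x_t$ with different $t$ can be equal only when the corresponding
$x_t$ differ by an integer. Call $t$ \emph{exceptional} if $x_t=s+x_u$ for some $u$.
Let $w$ be the least positive integer such that there are at most $w$ exceptional
indices, and at most $w$ of the $x_t$ in any class modulo $\mathbb Z$.

\begin{lemma}\label{lem:w}
We have $w=O(\sqrt d\,)$. If $d=p$ or $d=2p$ with $p$ an odd prime, then $w=1$.
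\end{lemma}

\begin{proof}
The numbers $y_t=2r_t$ are distinct integers in $[0,d]$, and $x_t=-y_t^2/(8d)$.
Consider a congruence $y^2\equiv c$ modulo a prime power $\ell^e$. If $c\equiv0$, it
has $\ell^{\lfloor e/2\rfloor}$ solutions. Otherwise it has at most $2\ell^{(e-1)/2}$
solutions, or twice this if $\ell=2$. So the number of solutions is always at most
$4\ell^{e/2}$, and is at most $\ell^{e/2}$ for $\ell\ge5$. Hence there are
$O(\sqrt d\,)$ solutions modulo $8d$. If $t$ is exceptional, then
$(y_u-y_t)(y_u+y_t)=8ds$. So the number of exceptional indices is at most the number
of divisors of $8ds$, which is also $O(\sqrt d\,)$.

If $d=p$, the $y_t$ are odd and lie in $[1,p-2]$, so their squares are distinct modulo
$p$. If $d=2p$, the $r_t$ are the integers in $[0,p]$, and their squares are distinct
modulo $4p$. In both cases the $x_t$ are distinct modulo $\mathbb Z$.
\end{proof}

\subsection{The choice of pattern}\label{subsec:pattern}
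From now on all implied constants are absolute.

\begin{lemma}\label{lem:pattern}
For all large $d$ there is a pattern for which $\abs{Z_i}=\mu+1+e_i$, where the
integers $e_i\ge0$ vanish for $i\ge\sqrt2\,s+1$ and satisfy
\begin{equation}\label{eq:ei}
\sum_{i\ge0}e_i=s(\mu+1),\qquad e_i=(\sqrt2\,\mu-6i)_++O(w).
\end{equation}
\end{lemma}

\begin{proof}
Let $a:=\sqrt2-1$, so that $a^2+2a=1$. Divide $0,1,\dots,\mu$ into four consecutive
blocks $B_1$, \dots, $B_4$, whose sizes are, up to $O(1)$,
$$
a\mu,\qquad a^2\mu,\qquad a^2\mu,\qquad a(1-a)\mu .
$$
To the elements of a block $B$ we attach in increasing order the parameters
$y=0$, $1/\abs B$, \dots, $1-1/\abs B$.

For $t\in B_1$ we take $V_t=\{0\}$ and $b_t=\lceil a(1-y)s\rceil$, except that $b_0$
and $b_1$ are set equal to $b_2$. For all other $t$ we take $b_t=0$, and we cut the
real interval $[0,s]$ into pieces whose lengths are $s$ times
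\begin{equation}\label{eq:pieces}
\begin{cases}
ay,\ \ 1-ay&\text{if $t\in B_2$},\\
y/2,\ \ 1-y/2&\text{if $t\in B_3$},\\
ay,\ \ (1-a)y,\ \ 1-y&\text{if $t\in B_4$}.
\end{cases}
\end{equation}
A longest piece is placed last, and pieces of length $0$ are allowed. This gives one
or two cut points. If $t$ is exceptional we add a further cut point at $0$.

We now go through all the cut points in turn. A cut point $\xi$ belonging to $t$ is
replaced by an integer $j$ with $\xi<j\le\xi+5w+1$. We choose $j$ so that $j+x_t$
differs from every $x_u$, from every $s+x_u$, and from every $j'+x_u$ for which $j'$
has already been chosen for the index $u$. This is possible because at most $w$
indices $u$ have $x_u-x_t\in\mathbb Z$, and each of them rules out at most five
integers. Let $V_t$ consist of $0$ and the integers chosen for $t$.

Conditions (P1) and (P2) are clear. For $j\in V_t$ we have $j\le\frac23s+O(w)<s$ by
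Lemma \ref{lem:w}. Apart from an error $O(w)$, the difference $t-6j$ is at least
$$
(a+a^2y-ay)\mu\ge a^2\mu,\qquad (a+a^2-\tfrac12)\mu,\qquad (a+2a^2-\tfrac23)\mu
$$
on $B_2$, $B_3$, $B_4$ respectively. Each of these exceeds $0.08\mu$, so (P3) holds
for large $d$.

Next we show that the elements supplied to any one $Z_i$ by (Z1) and (Z2) are
distinct. By construction, the only possible coincidence is $x_t=s+x_u$. In that case
$$
r_u^2-r_t^2=2ds=\tfrac23\mu^2+O(\mu).
$$
Since $r_t\ge0$ and $r_u\le\mu+\frac12$, it follows that
$$
u\le\big(1-\sqrt{2/3}\,\big)\mu+O(1)<0.19\mu,\qquad
t\ge\big(1-\sqrt{1/3}\,\big)\mu-O(1)>0.42\mu .
$$
As $a=0.414\dots$, we have $u\in B_1$ and $b_u>s/5$, while $t\notin B_1$. So $u$
supplies $s+x_u$ only when $i>s/5$. But $t$ is exceptional, so its first gap is at
most $5w+1$, and it supplies $x_t$ only when $i\le5w$. For large $d$ these ranges are
disjoint.

Thus $\abs{Z_i}=\mu+1+e_i$, where $e_i$ counts the intervals containing $i$ in the
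following list: $[b_t,b_t+s)$ for each $t\in B_1$, and $[0,g)$ for each gap $g$ of
each $t\notin B_1$. Every $t$ contributes intervals of total length $s$. This gives
the first formula in \eqref{eq:ei}. Also no interval extends beyond $\sqrt2\,s+1$.

To estimate $e_i$, we note that it is the number of right endpoints exceeding $i$,
minus the number of left endpoints exceeding $i$. We may ignore the first gaps of the
exceptional indices, as there are at most $w$ of them. The other gaps differ by $O(w)$
from the lengths in \eqref{eq:pieces}. Each of those lengths, and likewise
$a(1-y)s$, runs through an arithmetic progression as $t$ runs through its block. The
common differences are bounded above and below in absolute value by positive
constants. Hence
$$
e_i=\mu\int_{i/s}^\infty F(x)\,dx+O(w),
$$
where $F$ is the sum of the following four densities, one for each block:
\begin{align*}
F_1&=\mathbf 1_{[1,1+a]}-\mathbf 1_{[0,a]},\\
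F_2&=a\,\mathbf 1_{[0,a]}+a\,\mathbf 1_{[1-a,1]},\\
F_3&=2a^2\,\mathbf 1_{[0,1]},\\
F_4&=(1-a)\,\mathbf 1_{[0,a]}+a\,\mathbf 1_{[0,1-a]}+a(1-a)\,\mathbf 1_{[0,1]}.
\end{align*}
The multiples of $\mathbf 1_{[0,a]}$ cancel. Almost everywhere we are left with
$$
F=\mathbf 1_{[1,1+a]}+(2a+a^2)\,\mathbf 1_{[0,1]}=\mathbf 1_{[0,\sqrt2]} .
$$
Therefore $e_i=\mu(\sqrt2-i/s)_++O(w)$. Since $\mu=6s+O(1)$, this is the second
formula in \eqref{eq:ei}.
\end{proof}

\subsection{The main theorems}\label{subsec:main}
In the next two proofs $d$ is large, the pattern is that of Lemma \ref{lem:pattern},
and $C$ is a sufficiently large absolute constant.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n\le(1+\sqrt2)\mu-Cw$. By \eqref{eq:ei} we have $\abs{Z_i}>n-6i$ for all $i$. So
evaluation on $Z_i$ is injective on $\cP_{n-6i}$. By Theorem \ref{thm:rank} and Lemma
\ref{lem:ind}(ii), the generic $\varphi$ has
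$$
\dim\cA_n\varphi\ge\sum_{0\le i\le n/6}\dim\cP_{n-6i}=\dim\cA_n .
$$
It therefore satisfies no equation of degree $n$. Combining this with Lemma
\ref{lem:count}, we obtain
\begin{equation}\label{eq:both}
(1+\sqrt2)\mu-Cw<N(d)\le\big\lceil(1+\sqrt2)\mu\big\rceil .
\end{equation}
The theorem follows from \eqref{eq:mu} and Lemma \ref{lem:w}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monic}]
The inequality $N(d)\le N^*(d)$ is immediate. Let $n=\lceil(1+\sqrt2)\mu+Cw\rceil$ and
$\nu_i=n-6i$. We estimate the ranks $R_i$ by means of Lemma \ref{lem:ind}(i).

If $e_i>0$, then $6i\le\sqrt2\,\mu+6$, and \eqref{eq:ei} gives $\abs{Z_i}\le\nu_i-1$.
So $R_i=\mu+1+e_i$. If $e_i=0$, then $\abs{Z_i}=\mu+1$. In this case $R_i=\mu+1$ when
$\nu_i\ge\mu+2$, and $R_i\ge\mu$ when $\nu_i=\mu+1$. When $0\le\nu_i\le\mu$ the
evaluation map is injective and $R_i\ge\nu_i$. By Theorem \ref{thm:rank} and
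\eqref{eq:ei}, the generic $\varphi$ has
\begin{equation}\label{eq:image}
\dim\cA_n\varphi\ge s(\mu+1)+\sum_{i\ge0}\min\big(\mu+1,(\nu_i)_+\big)-1 .
\end{equation}
On the other hand, we add up \eqref{eq:dimdiff} with $n$ replaced by $n-6l$ for
$l\ge0$. We bound the first $s$ terms by $\mu+1$, and put $l=s+i$ in the others. This
gives
\begin{equation}\label{eq:target}
\dim J_{2n}\le s(\mu+1)+\sum_{i\ge0}\min\big(\mu+1,(\nu_i+\rho)_+\big)+1 .
\end{equation}
The summands in \eqref{eq:image} and \eqref{eq:target} differ by at most $\rho$, and
they agree unless $-\rho<\nu_i\le\mu$. Hence
$$
\dim J_{2n}-\dim\cA_n\varphi\le\tfrac16\rho\mu+O(1).
$$
The hypothesis of Lemma \ref{lem:monic} holds for $\psi_{\mu,0}$, and so it holds for
the generic form. That lemma gives $N^*(d)\le n+\rho\mu+O(1)$, which implies
\eqref{eq:monic}. Finally, $\rho=0$ exactly when $d\equiv0$ or $3\pmod{12}$.
\end{proof}

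\begin{proof}[Proof of Corollary \ref{cor:CY}]
Put $P=\varphi_{0,1}$, $Q=E_4\varphi_{-2,1}^2$ and $R=E_6\varphi_{-2,1}^3$. By
\eqref{eq:basis}, the space $J_0$ is spanned by $\chi$ times the monomials of index
$\mu$ in $P$, $Q$, $R$.

Let $X$ be a K3 surface, and let $X^{[2]}$, $X^{[3]}$ be its Hilbert schemes of points.
The $q^0$-term of an elliptic genus is the normalized $\chi_y$-genus
\cite[Section 1.1]{AG1}. By the formula of L.~G\"ottsche and W.~Soergel \cite{GS} for
the Hodge numbers, its coefficients for these three manifolds are
$$
(2,20,2),\qquad(3,42,234,42,3),\qquad(4,64,508,2048,508,64,4).
$$
Comparing $q^0$-terms, we find that the elliptic genera are
$$
2P,\qquad \tfrac14(9P^2+3Q),\qquad \tfrac1{27}(50P^3+48PQ+10R).
$$
These generate $\mathbb C[P,Q,R]$. The quintic threefold has elliptic genus
$-100\varphi_{0,3/2}$. So $J_0$ is spanned by the elliptic genera of products of these
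four manifolds. The combinations of a spanning set with positive integer coefficients
are Zariski dense, and they are the elliptic genera of disjoint unions. One of them
lies in the open set on which there is no equation of degree less than $N(d)$.
\end{proof}

\subsection{Some examples}\label{subsec:examples}

\begin{example}
Let $N_0(\mu)$ be the least $n$ for which \eqref{eq:count} is positive, so that
$N(d)\le N_0(\mu)$. The first values are
$$
\begin{array}{c|ccccccccc}
\mu&0&1&2&3&4&5&6&7&8\\ \hline
N_0(\mu)&1&3&5&7&9&12&14&16&19
\end{array}
$$
For $\mu\le3$ these are the orders in Theorem \ref{thm:AG}.
\end{example}

\begin{example}
$d=34$. Here $\mu=17$, $s=2$ and $w=1$. We take $b_t=1$ for $t\le5$ and $b_t=0$
otherwise. We take $V_t=\{0,1\}$ for $t\ge12$ and $V_t=\{0\}$ otherwise. This is a
pattern, and (Z1), (Z2) give
\begin{gather*}
\abs{Z_0}=6+12+18=36,\qquad\abs{Z_1}=12+12+6=30,\\
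\abs{Z_2}=12+6+6=24,\qquad\abs{Z_i}=18\quad(i\ge3).
\end{gather*}
Thus $\abs{Z_i}>35-6i$ for all $i$. By Theorem \ref{thm:rank}, the generic form
satisfies no equation of degree at most $35=d+1$. Since $N_0(17)=40$, we have
$36\le N(34)\le40$.
\end{example}

\section{Concluding remarks}\label{sec:conclusion}

By \eqref{eq:both}, the count of dimensions gives the degree of the generic equation
to within $O(w)$. It would be interesting to know whether $N(d)=N^*(d)=N_0(\mu)$ for
every $d$.

Our argument loses in two places. The error $O(w)$ comes from rounding and from moving
the nodes apart. The term $\rho$ in Theorem \ref{thm:monic} comes from the factor $f$
in $\psi_{*,s}$, which is forced by the weight when $6\nmid\mu$. It causes the
difference between \eqref{eq:image} and \eqref{eq:target}. By Lemma \ref{lem:monic},
the asymptotic formula for $N^*(d)$ would extend to all $d$ if one could find forms
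$\varphi$ for which $\cA_n\varphi$ has codimension $o(d)$ at some
$n=\frac{1+\sqrt2}{2}d+o(d)$.

The manifolds in Corollary \ref{cor:CY} are disjoint unions of products. We do not
know whether the degree $N(d)$ is attained in every dimension by a connected
Calabi--Yau manifold.

\end{document}
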